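# Definable factor congruences from compactness alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez Terraf and Vaggione proved that three properties of a variety with $\vec 0$ & $\vec 1$ are equivalent: central elements determine direct decompositions, factor congruences are first-order definable from central elements, and factor congruences form Boolean algebras. They also showed that the defining formula can be chosen to be preserved by direct products and direct factors. We give a short proof of the whole theorem, using no tool other than first-order compactness. The formula we obtain is an h-formula in the sense of Palyutin, so it is preserved because of its shape.

## 1. The theorem

Let $\mathcal V$ be a *variety with $\vec 0$ & $\vec 1$*, in a language of any size. This means that there are $l$-tuples $\vec 0,\vec 1$ of terms with
$$\mathcal V\models \vec 0=\vec 1\to x=y .$$
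As in [STV], we take these terms to be closed. (If they depend on a variable, name that variable by a new constant. This changes no congruences, and the variable becomes a parameter throughout.) Algebras are nonempty. For $\vec b\in B^l$ and $\vec c\in C^l$, write $[\vec b,\vec c]=((b_1,c_1),\dots,(b_l,c_l))$.

A *factor pair* of $A$ is a pair $(\theta,\theta^*)$ of congruences with $\theta\cap\theta^*=\Delta$ and $\theta\circ\theta^*=\nabla$. Equivalently, $\theta$ and $\theta^*$ are the projection kernels of a decomposition $A\cong B\times C$. Members of factor pairs are *factor congruences*. A variety has *Boolean factor congruences* (BFC) if the factor congruences of each member form a distributive sublattice of its congruence lattice.

Each factor pair of $A\in\mathcal V$ determines unique tuples $\vec e,\vec f\in A^l$ with
$$\vec 0\mathrel\theta\vec e\mathrel{\theta^*}\vec 1,\qquad \vec 1\mathrel\theta\vec f\mathrel{\theta^*}\vec 0 .$$
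In $B\times C$ these are $[\vec 0,\vec 1]$ and $[\vec 1,\vec 0]$. The tuples $\vec e$ arising in this way are the *central elements* of $A$, and the pairs $(\vec e,\vec f)$ are the *pairs of complementary central elements*.

**Theorem 1** ([STV, Theorem 1]). *The following are equivalent.*

1. *(Weak Determining Property.) For every $A\in\mathcal V$, the map $(\theta,\theta^*)\mapsto(\vec e,\vec f)$ is a bijection from factor pairs to pairs of complementary central elements.*
2. *(Determining Property.) For every $A\in\mathcal V$, the map $(\theta,\theta^*)\mapsto\vec e$ is a bijection from factor pairs to central elements.*
3. *(Definable Factor Congruences.) There is a first-order formula $\Phi(x,y,\vec z)$ such that, for all $B,C\in\mathcal V$, $b,b'\in B$ and $c,c'\in C$,*
$$B\times C\models\Phi\bigl((b,c),(b',c'),[\vec 0,\vec 1]\bigr)\iff b=b'.$$
4. *There is a first-order formula $\Phi(x,y,\vec z,\vec w)$ such that, for all such $B,C,b,b',c,c'$,*
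$$B\times C\models\Phi\bigl((b,c),(b',c'),[\vec 0,\vec 1],[\vec 1,\vec 0]\bigr)\iff b=b'.$$
5. *$\mathcal V$ has BFC.*

*When these conditions hold, the formula in (3) can be chosen to be preserved by direct products and direct factors. Moreover, for every $A\in\mathcal V$, the map $\vec e\mapsto\Phi^A(\cdot,\cdot,\vec e)$ is a bijection from the central elements onto the Boolean algebra of factor congruences of $A$.*

The maps in (1) and (2) are onto by definition, so only their injectivity is at issue.

### Previous proofs

The original proof [STV] has four main parts:

- a Mal'cev condition whose terms are indexed by a tree of words;
- the construction and verification of a formula built from those terms;
- a preservation theorem for formulas of that special shape;
- a first-order axiomatization of central elements, used with a criterion of Bigelow and Burris [BB] to deduce BFC.

The authors also note that Beth's definability theorem gives (2)⇒(3). Beth's theorem says nothing about the shape of the formula, so on that route preservation needs a separate argument.

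The simplest earlier proof I know of is due to Badano and Vaggione [BV]. It is short and nonconstructive, and it applies more generally to first-order classes closed under direct products and direct factors. I treat only varieties, the setting of Theorem 1. I know [BV] only through its abstract, so the step-by-step comparison below is with [STV].

### What is new

- **Definability and preservation come from one short induction** (Lemma 4). It replaces the first three parts above. We use no Mal'cev condition, and no definability, interpolation or Feferman–Vaught theorem.
- **BFC comes from one automorphism of $A\times A$.** This replaces the fourth part. It starts directly from (1) and uses no logic.
- **The conclusion is stronger:** $\Phi$ is an h-formula. The same argument gives Willard's property $(*)$ in its original syntactic form (Section 5).

The device of adjoining fresh variables to build two generic factor pairs is taken from [STV]. It goes back to Vaggione [V] and to unpublished work of Willard; see [ST1]. In [STV], an alternating closure process is applied to sets of *equations*, and a formula must afterwards be extracted from the resulting derivation. The new idea is to apply the process to sets of *h-formulas*. Each stage is then conservative over the previous one, much as in the usual proof of Robinson's consistency theorem. The formula we want is therefore already present at stage zero.

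## 2. h-formulas

The *h-formulas* form the least class that contains all equations and contains, together with $\varphi$ and $\psi$, the formulas
$$\varphi\wedge\psi,\qquad \exists\bar u\,\varphi,\qquad (\exists\bar u\,\varphi)\wedge\forall\bar u\,(\varphi\to\psi).$$
Here $\bar u$ is any finite, possibly empty, tuple of variables. This class and the next lemma are due to Palyutin [P]; see also [FGT, §2]. Willard [W] used the closely related *factorable* formulas to study BFC.

**Lemma 2.** *An h-formula holds of a tuple in $\prod_i A_i$ if and only if, for every $i$, it holds in $A_i$ of the $i$-th projection of that tuple.*

*Proof.* Use induction on the formula. Equations and conjunctions are clear, and witnesses for $\exists\bar u$ can be chosen coordinatewise. For the last rule, fix the values of the variables other than $\bar u$. Let $S_i$ and $R_i$ be the sets of values of $\bar u$ satisfying $\varphi$ and $\psi$ in $A_i$. By induction, the corresponding sets in the product are $\prod S_i$ and $\prod R_i$. Now $\emptyset\ne\prod S_i\subseteq\prod R_i$ if and only if $\emptyset\ne S_i\subseteq R_i$ for every $i$. ∎

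## 3. The defining formula

**Proposition 3.** *If (2) holds, there is an h-formula $\Phi(x,y,\vec z)$ such that*
$$\mathcal V\models\Phi(x,y,\vec 0)\leftrightarrow x=y\qquad\text{and}\qquad\mathcal V\models\Phi(x,y,\vec 1).$$

The proof occupies this section. Write $\Sigma\models\varphi$ if every assignment of the variables in a member of $\mathcal V$ that satisfies $\Sigma$ also satisfies $\varphi$. By compactness, with free variables treated as constants, a finite subset of $\Sigma$ then suffices.

### Step 1. A chain of sets of h-formulas

Let $X_0=\{x,y,z_1,\dots,z_l\}$. For $n\ge1$, obtain $X_n$ from $X_{n-1}$ by adding a new variable $u^n_{pq}$ for each ordered pair $p,q$ of terms over $X_{n-1}$. Define sets of equations by
$$E_{-1}=\{\vec z=\vec 0\},\qquad E_0=\{\vec z=\vec 0,\ x=y\},\qquad E^*_{-1}=E^*_0=\{\vec z=\vec 1\},$$
and, for $n\ge1$, with $p,q$ ranging over the terms over $X_{n-1}$,
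$$E_n=E_{n-2}\cup\{u^n_{pq}=p\},\qquad E^*_n=E^*_{n-2}\cup\{u^n_{pq}=q\}.$$

Think of $u^n_{pq}$ as the element of a product that agrees with $p$ in the first factor and with $q$ in the second. Then $E_n$ holds in the first factor and $E_n^*$ in the second. The even levels describe one decomposition and the odd levels another.

Write
$$\Sigma\models_n\varphi\quad\text{if both}\quad\Sigma\cup E_n\models\varphi\quad\text{and}\quad\Sigma\cup E_n^*\models\varphi .$$
Let $H_n$ be the set of h-formulas whose free variables lie in $X_n$. Put
$$\Gamma_{-1}=\emptyset,\qquad\Gamma_n=\{\varphi\in H_n:\Gamma_{n-1}\models_n\varphi\}\quad(n\ge0),\qquad\Gamma=\bigcup_n\Gamma_n .$$

Two facts hold for all $n\ge0$.

**(a)** $\Gamma_{n-1}\subseteq\Gamma_n$, and $\Gamma_n$ contains every $\psi\in H_n$ with $\Gamma_n\models_n\psi$. This is because $\models_n$ is reflexive and transitive. In particular, $\Gamma_n$ is closed under conjunction.

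**(b)** If $\psi\in H_n$ and $\Gamma_n\cup E_{n+1}\models\psi$, then $\Gamma_n\cup E_{n-1}\models\psi$. The same holds for $E^*$. Indeed, an assignment of $X_n$ satisfying $E_{n-1}$ extends to one satisfying $E_{n+1}$: give each $u^{n+1}_{pq}$ the value of $p$. For $E^*$, use the value of $q$.

### Step 2. The chain is conservative

**Lemma 4.** *$\Gamma_{n+1}\cap H_n\subseteq\Gamma_n$ for all $n\ge0$. Consequently $\Gamma\cap H_n=\Gamma_n$.*

*Proof.* We use induction on $n$. Let $\psi\in\Gamma_{n+1}\cap H_n$. By (b), $\Gamma_n\models_{n-1}\psi$. By compactness and (a), there is a single $\varphi\in\Gamma_n$ with
$$\varphi\models_{n-1}\psi .$$

If $n=0$, then $\varphi\models_0\psi$, because $E_{-1}\subseteq E_0$ and $E^*_{-1}=E^*_0$. So $\psi\in\Gamma_0$ by (a).

If $n>0$, let $\bar u$ list the free variables of $\varphi$ and $\psi$ outside $X_{n-1}$, and put
$$\chi=(\exists\bar u\,\varphi)\wedge\forall\bar u\,(\varphi\to\psi)\ \in H_{n-1}.$$
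The formula $\exists\bar u\,\varphi$ lies in $\Gamma_n\cap H_{n-1}$ by (a), hence in $\Gamma_{n-1}$ by the induction hypothesis. Also $\models_{n-1}\forall\bar u\,(\varphi\to\psi)$, since the variables $\bar u$ do not occur in $E_{n-1}$ or $E^*_{n-1}$. By (a), $\chi\in\Gamma_{n-1}\subseteq\Gamma_n$. As $\varphi$ and $\chi$ together imply $\psi$, (a) gives $\psi\in\Gamma_n$.

The second assertion follows by applying the first repeatedly, since $H_n\subseteq H_m$ for $m\ge n$. ∎

### Step 3. Two factor pairs

Let $T$ be the term algebra over $\bigcup_n X_n$. For $n\ge0$, define congruences of $T$ by
$$\theta_n=\{(p,q):\Gamma_{n-1}\cup E_n\models p=q\},\qquad\theta^*_n=\{(p,q):\Gamma_{n-1}\cup E^*_n\models p=q\}.$$
Since $\theta_n\subseteq\theta_{n+2}$ and $\theta^*_n\subseteq\theta^*_{n+2}$, the following are also congruences:
$$\theta=\bigcup_{n\text{ even}}\theta_n,\qquad\theta^*=\bigcup_{n\text{ even}}\theta^*_n,\qquad\eta=\bigcup_{n\text{ odd}}\theta_n,\qquad\eta^*=\bigcup_{n\text{ odd}}\theta^*_n .$$

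Fix $p,q\in T$. For all large $n$, the definitions give
$$p\mathrel{\theta_n}u^n_{pq}\mathrel{\theta^*_n}q,\qquad\qquad(p,q)\in\theta_n\cap\theta^*_n\iff(p=q)\in\Gamma_n .$$
Therefore
$$\theta\circ\theta^*=\eta\circ\eta^*=\nabla,\qquad\theta\cap\theta^*=\eta\cap\eta^*=\delta:=\{(p,q):(p=q)\in\Gamma\}.$$
Every instance of an identity of $\mathcal V$ lies in $\Gamma$, so $T/\delta\in\mathcal V$. The last display shows that $(\theta/\delta,\theta^*/\delta)$ and $(\eta/\delta,\eta^*/\delta)$ are factor pairs of $T/\delta$.

### Step 4. Applying the hypothesis

Every $E_n$ contains $\vec z=\vec 0$, and every $E_n^*$ contains $\vec z=\vec 1$. So both factor pairs have the central element $\vec z/\delta$, and (2) gives $\theta=\eta$. Since $E_0$ contains $x=y$, we have $x\mathrel\theta y$. Hence $x\mathrel\eta y$.

### Step 5. Reading off the formula

Let $u=u^1_{xy}$. Then $u\mathrel\eta x\mathrel\eta y$ and $u\mathrel{\eta^*}y$, so $(u=y)\in\Gamma$. By Lemma 4, $(u=y)\in\Gamma_1$. As $E_1$ contains $u=x$, it follows that $\Gamma_0\cup E_1\models x=y$. By (b) and compactness, there is $\Phi\in\Gamma_0$ with
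$$\{\Phi\}\cup E_{-1}\models x=y .$$
This says that $\mathcal V\models\Phi(x,y,\vec 0)\to x=y$. Membership of $\Phi$ in $\Gamma_0$ says that $\mathcal V\models\Phi(x,x,\vec 0)$ and $\mathcal V\models\Phi(x,y,\vec 1)$. Proposition 3 is proved. ∎

## 4. Proof of Theorem 1

**(2)⇒(3).** Take $\Phi$ from Proposition 3. By Lemma 2, it is preserved by direct products and direct factors. In particular, $\Phi((b,c),(b',c'),[\vec 0,\vec 1])$ holds in $B\times C$ if and only if $B\models\Phi(b,b',\vec 0)$ and $C\models\Phi(c,c',\vec 1)$. This happens exactly when $b=b'$.

**(3)⇒(4).** Ignore $\vec w$.

**(4)⇒(1).** Let $(\theta,\theta^*)$ be the factor pair of $A\cong B\times C$, with tuples $\vec e,\vec f$. Applying (4) to $B\times C$ and to $C\times B$ gives $\theta=\Phi^A(\cdot,\cdot,\vec e,\vec f)$ and $\theta^*=\Phi^A(\cdot,\cdot,\vec f,\vec e)$. So the tuples determine the pair.

**(1)⇒(5).** For binary relations $\alpha$ and $\beta$, let $\alpha\times\beta$ relate $(b,c)$ to $(b',c')$ when $b\mathrel\alpha b'$ and $c\mathrel\beta c'$. On products of congruences, the operations $\cap$, $\circ$ and $\vee$ are computed coordinatewise.

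Let $\theta$ be a factor congruence of $A\in\mathcal V$. We may assume that $A=B\times C$ and $\theta=\Delta\times\nabla$. Let $(\eta,\eta^*)$ be any factor pair of $A$, with tuples $\vec e,\vec f$. Then $(\eta\times\eta,\ \eta^*\times\eta^*)$ is a factor pair of $A\times A$, with tuples $[\vec e,\vec e]$ and $[\vec f,\vec f]$. Consider the automorphism
$$s\bigl((b,c),(b',c')\bigr)=\bigl((b,c'),(b',c)\bigr)$$
of $A\times A$. It fixes the diagonal pointwise, so it carries this factor pair to a factor pair with the same tuples. By (1), $s$ preserves $\eta\times\eta$ and $\eta^*\times\eta^*$. Reading off the first $A$-coordinate gives
$$(b_1,c_1)\mathrel\eta(b_2,c_2)\ \text{ and }\ (b_3,c_3)\mathrel\eta(b_4,c_4)\quad\Longrightarrow\quad(b_1,c_3)\mathrel\eta(b_2,c_4).$$

Thus $\eta=\eta_B\times\eta_C$, where $\eta_B$ and $\eta_C$ are the images of $\eta$ under the two projections. These images are reflexive, symmetric and compatible with the operations. They are transitive because their product is, so they are congruences. Likewise $\eta^*=\eta^*_B\times\eta^*_C$. Computing coordinatewise, we see that $(\eta_B,\eta^*_B)$ and $(\eta_C,\eta^*_C)$ are factor pairs.

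What remains is the easy half of the criterion in [BB]. The congruences
$$\theta\cap\eta=\Delta\times\eta_C\qquad\text{and}\qquad\theta\vee\eta=\eta_B\times\nabla$$
form factor pairs with $\nabla\times\eta^*_C$ and $\eta^*_B\times\Delta$, respectively. So the factor congruences form a sublattice. Any third factor congruence $\zeta$ also splits as $\zeta_B\times\zeta_C$, whence
$$\theta\cap(\eta\vee\zeta)=\Delta\times(\eta_C\vee\zeta_C)=(\theta\cap\eta)\vee(\theta\cap\zeta).$$

**(5)⇒(2).** Suppose that $(\theta,\theta^*)$ and $(\eta,\eta^*)$ have the same central element $\vec e$. Then $\vec 0\mathrel\eta\vec e\mathrel{\theta^*}\vec 1$. So $A/(\eta\vee\theta^*)$ satisfies $\vec 0=\vec 1$, and $\eta\vee\theta^*=\nabla$. By distributivity,
$$\theta=\theta\cap(\eta\vee\theta^*)=\theta\cap\eta .$$
By symmetry, $\theta=\eta$. Complements in a distributive lattice are unique, so $\theta^*=\eta^*$.

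**The final assertions.** Preservation was shown under (2)⇒(3). By (2), central elements $\vec e$ correspond bijectively to factor pairs $(\theta,\theta^*)$. By (5) and uniqueness of complements, factor pairs correspond bijectively to their first members $\theta$. By (3), the composite bijection is $\vec e\mapsto\Phi^A(\cdot,\cdot,\vec e)$. ∎

## 5. A by-product: Willard's property $(*)$

This section is not needed for Theorem 1. A variety $\mathcal V$, not necessarily with $\vec 0$ & $\vec 1$, has Willard's *property $(*)$* [W] if some factorable formula $\pi(x,y,z,w)$ satisfies
$$\mathcal V\models\pi(x,y,x,y),\qquad\mathcal V\models\pi(x,x,z,w),\qquad\mathcal V\models\pi(x,y,z,z)\to x=y .$$
Every h-formula is factorable; see [W, §1], or the definition recalled in [ST2, §2].

Whether BFC implies $(*)$ was left open in [W]. Sánchez Terraf [ST1] reports that Willard asserted the implication in 2005. He proves it with "factorable" replaced by "preserved by direct products and direct factors", and notes that factorability remains to be checked. Our argument gives the original form.

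**Corollary 5.** *Every variety with BFC has property $(*)$, with $\pi$ an h-formula.*

*Proof.* Repeat Section 3 with $X_0=\{x,y,z,w\}$ and
$$E_{-1}=\{z=w\},\qquad E^*_{-1}=\emptyset,\qquad E_0=\{x=z,\ y=w\},\qquad E^*_0=\{x=y\}.$$
In Steps 1–3, the particular initial sets matter only in the case $n=0$ of Lemma 4. There we need $\varphi\models_{-1}\psi$ to imply $\varphi\models_0\psi$, which now holds because $E^*_{-1}$ is empty.

In Step 4 we now have $x\mathrel\theta z\mathrel\eta w\mathrel\theta y$ and $x\mathrel{\theta^*}y$. Applying BFC to $T/\delta$ gives
$$(x,y)\in(\theta\vee\eta)\cap\theta^*=\eta\cap\theta^*,$$
so again $x\mathrel\eta y$. Step 5 yields $\pi\in\Gamma_0$ with $\{\pi,\ z=w\}\models x=y$. This is the third requirement, and membership in $\Gamma_0$ gives the first two. ∎
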